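\documentclass[12pt]{amsart}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}{Claim}[thm]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}

\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\mc}{mc}

\newcommand*\axiomfont[1]{\textsf{\textup{#1}}}
\newcommand\zfc{\axiomfont{ZFC}}
\newcommand\gch{\axiomfont{GCH}}
\newcommand\AS{\axiomfont{AS}}
\newcommand\res{\mathbin{\upharpoonright}}
\newcommand\down{\mathbin{\downarrow}}
\newcommand\cat{{}^\frown}
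\newcommand\forces{\Vdash}
\newcommand\br{\blacktriangleright}
\newcommand\s{\subseteq}
\renewcommand\mid{\mathrel{|}\allowbreak}

\title[Strong failure of Galvin's property]{Strong failure of Galvin's property at the successor of a singular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Abraham and Shelah showed that for a regular cardinal $\mu$ there may be $\mu^{++}$ clubs in $\mu^+$,
any $\mu^+$ of which have fewer than $\mu$ points in common.
Benhamou, Garti and Poveda asked whether $\zfc$ rules this out when $\mu$ is a singular strong limit.
We prove that, relative to a supercompact cardinal, it does not, even for $\mu=\aleph_\omega$.
The clubs are added by a Prikry-type forcing whose working parts are trees of closed sets.
In the resulting model, the clubs of $\aleph_{\omega+1}$ cannot be guessed by sets of order-type $\aleph_\omega$, which answers a question of Rinot.
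\end{abstract}
\maketitle

\section{Introduction}
In \cite{AS}, Abraham and Shelah showed that a classical theorem of Galvin may fail badly once its arithmetic hypothesis is dropped.
Galvin's theorem (see \cite{BHM}) states that if $2^\mu=\mu^+$, then among any $\mu^{++}$ clubs in $\mu^+$ there are $\mu^+$ many whose intersection is a club.
This conclusion is known as \emph{Galvin's property} at $\mu^+$.
In terms of the next definition, Abraham and Shelah forced $\AS(\mu,\lambda)$ for a prescribed \emph{regular} $\mu$ and an arbitrarily large $\lambda$.

\begin{defn}\label{defAS}
For an infinite cardinal $\mu$ and a cardinal $\lambda>\mu^+$, $\AS(\mu,\lambda)$ is the statement that there is a sequence $\langle D_\xi\mid\xi<\lambda\rangle$ satisfying:
\begin{itemize}
\item Each $D_\xi$ is a club in $\mu^+$;
\item For every $I\s\lambda$ of size $\mu^+$, the set $\bigcap_{\xi\in I}D_\xi$ has size less than $\mu$.
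\end{itemize}
\end{defn}

Our concern is with a singular $\mu$, which the Abraham--Shelah forcing would collapse.
In \cite{BGP}, Benhamou, Garti and Poveda showed that Galvin's property may fail at the successor of a singular strong limit, including at $\aleph_{\omega+1}$.
They first force $\AS(\mu,\mu^{++})$ at a large cardinal $\mu$, and then singularize $\mu$.
In such a model, the intersection of $\mu^+$ many of the clubs is bounded in $\mu^+$, but nothing prevents it from having size $\mu$.
Indeed, by \cite[\S3]{BGP}, Prikry forcing may destroy a witness to $\AS(\mu,\mu^{++})$, and in suitable Magidor and Radin extensions there is no witness at all.
They named $\AS(\mu,\mu^{++})$ the \emph{strong failure of Galvin's property}, and asked in \cite[\S1]{BGP} whether $\zfc$ refutes it for every singular strong limit $\mu$.
We answer this question in the negative.

\begin{thma}
If a supercompact cardinal is consistent, then so is the conjunction of the following:
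\begin{itemize}
\item $\gch$ holds below $\aleph_\omega$, and $2^{\aleph_\omega}=2^{\aleph_{\omega+1}}=\aleph_{\omega+2}$;
\item $\AS(\aleph_\omega,\aleph_{\omega+2})$ holds.
\end{itemize}
\end{thma}

If $\mu$ is allowed to remain large, then the family can be as long as we wish, just as in the regular case.

\begin{thmb}
Assume $\gch$. Suppose that $\mu$ is the limit of an increasing $\omega$-sequence of strong cardinals, and that $\lambda>\mu^+$ is regular.
Then there is a cofinality-preserving forcing extension, with no new bounded subsets of $\mu$, in which $2^\mu=2^{\mu^+}=\lambda$ and $\AS(\mu,\lambda)$ holds.
\end{thmb}

These theorems also settle a problem on club guessing.
In \cite[Problem~13]{Rinot}, Rinot asks whether for every singular $\mu$ there is a club-guessing $C$-sequence over $\{\delta<\mu^+\mid\cf(\delta)=\cf(\mu)\}$ whose clubs have order-type $\mu$.
He notes that the Abraham--Shelah model refutes the analogous statement for a regular $\mu$.
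Our models do the same for a singular $\mu$ (Corollary~\ref{guessing}).

Both parameters in Definition~\ref{defAS} are best possible for a singular $\mu$.
First, any $\mu$ many clubs in $\mu^+$ meet in a club.
Second, by Shelah's club-guessing theorem \cite[Chapter~III]{Shelah}, for every regular $\theta<\mu$ there are $\mu^+$ sets of size $\theta$ such that every club in $\mu^+$ contains one of them.
Hence, among any $\mu^{++}$ clubs, $\mu^{++}$ many have $\theta$ points in common.
Large cardinals are also necessary, since by Galvin's theorem our models violate the singular cardinals hypothesis.
Our method is confined to countable cofinality, and we leave open the consistency of $\AS(\mu,\mu^{++})$ for $\mu>\cf(\mu)>\omega$.

The theme of adding many clubs to defeat club guessing is shared with Feldman's work \cite{Feldman} on the principle $\mho(S^2_1,\omega_1)$.
There, many clubs are added by conditions which promise that the points of \emph{large cofinality} in a generic club will avoid certain colors,
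and conditions are amalgamated by pushing the new points into intervals on which the relevant colorings are constant.
We make a similar promise for each member of a sequence $\langle\kappa_k\mid k<\omega\rangle$ converging to $\mu$:
in a bounded piece of the $\xi^{\text{th}}$ club, the points of cofinality greater than $\kappa_k$ avoid all colors but one.
That one color is the $k^{\text{th}}$ entry of a Prikry sequence $t_\xi$.
In order to meet a dense set, we give each possible initial segment of the Prikry sequences an interval of its own.
The main point is that if these intervals are arranged lexicographically, then their limit points keep the promises as well (Lemma~\ref{lexlemma}).

We use no results of \cite{Feldman}, and our poset is built on a variant of the long-extender forcing of Gitik and Magidor \cite{GM}, presented in the style of Merimovich \cite{Merimovich}.
Interleaving collapses goes back to Magidor \cite{Magidor77}, and was carried out for long extenders by Gitik (see \cite{PRS}).
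Pairing every club with a generic object of its own follows \cite{AS}, where this object is a Cohen subset of $\mu$.
All properties of our forcing are proved from scratch.

\subsection{Organization of this paper}
In Section~\ref{sec2}, we fix the large cardinals and the measures derived from them.

In Section~\ref{sec3}, we define promises and conditions, and examine limits of decreasing sequences.

In Section~\ref{sec4}, we prove a strong form of the Prikry property, and infer that $\mu^+$ survives.

In Section~\ref{sec5}, we establish the chain condition and compute the cardinals of the extension.

In Section~\ref{sec6}, we show that the generic clubs witness $\AS(\mu,\lambda)$.

\section{A brief overview of the measures}\label{sec2}

The two theorems are proved simultaneously.
As usual, $\col(\theta^+,{<}\kappa)$ consists of all functions $g$ of size at most $\theta$ with $\dom(g)\s\kappa\times\theta^+$ and $g(\eta,i)<\eta$ for all $(\eta,i)\in\dom(g)$.
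It is ordered by reverse inclusion.
In any poset, $q\le p$ means that $q$ is the stronger condition, and \emph{open} means downward closed.

\begin{conv}\label{setup}
The ground model $V$ satisfies $\gch$. We are given:
\begin{itemize}
\item a strictly increasing sequence $\langle\kappa_n\mid n<\omega\rangle$ with supremum $\mu$;
\item a regular cardinal $\lambda>\mu^+$;
\item for each $n<\omega$, an elementary embedding $j_n:V\rightarrow M_n$ into a transitive class, with critical point $\kappa_n$, such that $j_n(\kappa_n)\ge\lambda$ and $V_\lambda\s M_n$.
\end{itemize}
We write $\kappa_{-1}:=\omega$, and we work in one of two scenarios:
\begin{itemize}
\item[(A)] $\lambda$ is inaccessible, $j_n(\kappa_n)=\lambda$ and $\mathbb C_n:=\col(\kappa_{n-1}^+,{<}\kappa_n)$ for all $n<\omega$;
\item[(B)] $\mathbb C_n:=\{\emptyset\}$ for all $n<\omega$.
\end{itemize}
\end{conv}

In both scenarios, $|\mathbb C_n|\le\kappa_n$, and $\mathbb C_n$ is closed under unions of chains of size at most $\kappa_{n-1}$.
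The hypotheses of Theorem~B clearly provide Scenario~(B). For Scenario~(A) we use the following.

\begin{fact}[Magidor \cite{Magidor71}; see {\cite[Theorem~22.10]{Kanamori}}]\label{magidor}
If $\lambda$ is supercompact, then for every $\eta>\lambda$ there are $\alpha<\lambda$ and an elementary embedding $i:V_\alpha\rightarrow V_\eta$ that sends its critical point to $\lambda$.
\end{fact}

\begin{lemma}\label{scenarioA}
If a supercompact cardinal is consistent, then so is Scenario~(A).
\end{lemma}
\begin{proof}
By \cite{Menas}, we may assume that $\lambda$ is supercompact and that $\gch$ holds.
Given an infinite $\beta<\lambda$, apply Fact~\ref{magidor} with $\eta:=\lambda+\beta+1$, and let $\kappa$ be the critical point of $i$.
The range of $i$ contains $\lambda$ and $\lambda+\beta$, hence also $\beta$.
Its intersection with $\lambda$ is $\kappa$, so $\beta<\kappa$.
Let $j:V\rightarrow M$ be the ultrapower by the $(\kappa,\lambda)$-extender derived from $i$.
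Then $j$ has critical point $\kappa$, $j(\kappa)=\lambda$ and $V_\lambda\s M$;
this is the usual proof that a $1$-extendible cardinal is superstrong \cite[Proposition~26.11]{Kanamori}.
As $\beta$ was arbitrary, there are infinitely many such $\kappa$'s.
\end{proof}

Let $n<\omega$ and $a\in[\lambda]^{<\kappa_n}$. Then $a\in V_\lambda\s M_n$ and $j_n(a)=j_n[a]$.
So the map $\mc_n(a):=(j_n\res a)^{-1}$, which is the order isomorphism from $j_n(a)$ onto $a$, belongs to $M_n$.
As $a\s j_n(\kappa_n)$, it is an element of $j_n({}^a\kappa_n)$.

\begin{defn}
Let $U_n(a):=\{A\s{}^a\kappa_n\mid\mc_n(a)\in j_n(A)\}$.
For a function $F$ with $\dom(F)\in U_n(a)$, write $[F]_n:=j_n(F)(\mc_n(a))$.

Given $b\in[\lambda]^{<\kappa_n}$ covering $a$, the \emph{lift} of $F$ to $b$ is the function $\nu\mapsto F(\nu\res a)$, defined on $\{\nu\in{}^b\kappa_n\mid\nu\res a\in\dom(F)\}$.
\end{defn}

\begin{lemma}\label{measures}
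Let $a\s b$ be in $[\lambda]^{<\kappa_n}$.
\begin{enumerate}
\item $U_n(a)$ is a $\kappa_n$-complete (possibly principal) ultrafilter over a set of size at most $\kappa_n$.
\item If $\dom(F)\in U_n(a)$ and $F'$ is the lift of $F$ to $b$, then $\dom(F')\in U_n(b)$ and $[F']_n=[F]_n$.
\item For every $\xi\in a$, $[\nu\mapsto\nu(\xi)]_n=\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clause~(1) holds because $\kappa_n$ is the critical point of $j_n$, and in particular is inaccessible.
Clause~(2) follows from $\mc_n(b)\res j_n(a)=\mc_n(a)$, and Clause~(3) from $\mc_n(a)(j_n(\xi))=\xi$.
\end{proof}

\section{The forcing poset}\label{sec3}

\subsection{Promises and conditions}
Let $T:=\bigcup_{n<\omega}\prod_{i<n}\kappa_i$. For $s\in T$, let $T_s:=\{\sigma\in T\mid s\s\sigma\}$.

\begin{defn}\label{promise}
Let $\gamma<\mu^+$ and $s\in T$. A \emph{promise} of \emph{height} $\gamma$ with \emph{stem} $s$ is a function $c$ with domain $T_s$ such that, for all $\sigma,\tau\in T_s$:
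\begin{enumerate}
\item $c(\sigma)$ is a closed subset of $\gamma+1$;
\item if $\sigma\s\tau$, then $c(\sigma)\s c(\tau)$;
\item if $k<\min\{|\sigma|,|\tau|\}$ and $\sigma(k)\neq\tau(k)$, then $\cf(\beta)\le\kappa_k$ for every $\beta\in c(\sigma)\cap c(\tau)$.
\end{enumerate}
\end{defn}

The intention is that $c(\sigma)$ will be contained in a generic club, provided that the Prikry sequence attached to this club passes through $\sigma$.
Clause~(3) may be read as a statement about colors.

\begin{notation}\label{colors}
For a promise $c$ and $k<\omega$, define $h^c_k:\mu^+\rightarrow\kappa_k$ as follows.
If $\cf(\beta)>\kappa_k$ and $\beta\in c(\sigma)$ for some $\sigma$ with $|\sigma|>k$, then $h^c_k(\beta):=\sigma(k)$.
By Clause~(3), this does not depend on $\sigma$. Otherwise, $h^c_k(\beta):=0$.
\end{notation}

\begin{defn}
$\mathbb P$ consists of all tuples
$$p=\bigl\langle\ell^p,\gamma^p,\langle c^p_\xi\mid\xi\in d^p\rangle,\vec g^{\,p},\langle F^p_n\mid\ell^p\le n<\omega\rangle\bigr\rangle$$
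such that:
\begin{itemize}
\item[(a)] $\ell^p<\omega$, $\gamma^p<\mu^+$ and $d^p\s\lambda$. We call $\ell^p$ the \emph{length} of $p$;
\item[(b)] For every $\xi\in d^p$, $c^p_\xi$ is a promise of height $\gamma^p$, and its stem $s^p_\xi$ satisfies $|s^p_\xi|\ge\ell^p$;
\item[(c)] For every $n\ge\ell^p$, the set $a^p_n:=\{\xi\in d^p\mid|s^p_\xi|\le n\}$ has size less than $\kappa_n$;
\item[(d)] $\vec g^{\,p}=\langle g^p_n\mid n<\ell^p\rangle$ belongs to $\prod_{n<\ell^p}\mathbb C_n$;
\item[(e)] For every $n\ge\ell^p$, $F^p_n$ is a function from some $A^p_n\in U_n(a^p_n)$ to $\mathbb C_n$.
\end{itemize}
We let $q\le p$ iff:
\begin{enumerate}
\item $\ell^q\ge\ell^p$, $\gamma^q\ge\gamma^p$ and $d^q\supseteq d^p$;
\item For every $\xi\in d^p$, $s^q_\xi$ extends $s^p_\xi$, $|s^q_\xi|=\max\{|s^p_\xi|,\ell^q\}$, and $c^q_\xi(\sigma)\cap(\gamma^p+1)=c^p_\xi(\sigma)$ for all $\sigma\in\dom(c^q_\xi)$;
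\item For every $n<\ell^p$, $g^q_n\supseteq g^p_n$;
\item For every $n\in[\ell^p,\ell^q)$, the function $\nu_n:=\langle s^q_\xi(n)\mid\xi\in a^p_n\rangle$ is in $A^p_n$, and $g^q_n\supseteq F^p_n(\nu_n)$;
\item For all $n\ge\ell^q$ and $\nu\in A^q_n$, $\nu\res a^p_n\in A^p_n$ and $F^q_n(\nu)\supseteq F^p_n(\nu\res a^p_n)$.
\end{enumerate}
\end{defn}

By Clause~(c), $|d^p|\le\mu$. By Clause~(2), $a^q_n\cap d^p=a^p_n$ whenever $q\le p$ and $n\ge\ell^q$, and the transitivity of $\le$ is then immediate.

\begin{defn}
Write $q\le^*p$ iff $q\le p$ and $\ell^q=\ell^p$.
For $n\ge\ell^p$, write $q\le_np$ iff $q\le^*p$, $\vec g^{\,q}=\vec g^{\,p}$, and $F^q_i=F^p_i$ for all $i\in[\ell^p,n)$.
\end{defn}

Note that if $q\le_np$, then $a^q_i=a^p_i$ for all $i\in[\ell^p,n)$. In particular, $|s^q_\xi|\ge n$ for all $\xi\in d^q\setminus d^p$.

\begin{lemma}\label{density}
For all $p\in\mathbb P$, $\xi<\lambda$ and $\alpha<\mu^+$, there is $q\le^*p$ such that $\xi\in d^q$, $\gamma^q>\alpha$ and $\gamma^q\in c^q_\xi(s^q_\xi)$.
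\end{lemma}
\begin{proof}
If $\xi\notin d^p$, then add at $\xi$ a promise with a stem of length $\ell^p$ and constant value $\emptyset$, and lift each $F^p_n$ to $a^p_n\cup\{\xi\}$.
Next, raise the height to a successor ordinal $\gamma>\max\{\gamma^p,\alpha\}$, and add $\gamma$ to every value of the promise at $\xi$.
\end{proof}

\subsection{The residue}

\begin{defn}
Let $p$ be a condition of length $\ell$, and let $n\ge\ell$. The set of \emph{positions} of length $n$ over $p$ is
$$P_n(p):=\prod_{\ell\le i<n}A^p_i\times\prod_{i<n}\mathbb C_i.$$
For $x=(\vec\nu,\vec g)$ in $P_n(p)$, let $p[x]$ be the condition of length $n$ obtained from $p$ as follows:
\begin{itemize}
\item $\gamma^p$, $d^p$ and $\langle F^p_i\mid i\ge n\rangle$ are kept, and $\vec g^{\,p}$ is replaced by $\vec g$;
\item each $c^p_\xi$ is restricted to $T_s$, where $s:=s^p_\xi\cat\langle\nu_i(\xi)\mid|s^p_\xi|\le i<n\rangle$.
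\end{itemize}
If $\vec g=\vec g^{\,p}\cat\langle F^p_i(\nu_i)\mid\ell\le i<n\rangle$, we write $p\cat\vec\nu$ for $p[x]$.
If $n=\ell$, we write $p[\vec g]$ for $p[x]$.

Given $r\le p$ of length $n$, its \emph{position over $p$} is $x:=(\vec\nu,\vec g^{\,r})$, where $\nu_i:=\langle s^r_\xi(i)\mid\xi\in a^p_i\rangle$.
Its \emph{residue} is $r\down p:=p[x]$.
\end{defn}

We shall repeatedly use the fact that $|P_n(p)|\le\kappa_{n-1}$.

\begin{lemma}\label{residue}
Let $p\in\mathbb P$ and $n\ge\ell^p$.
\begin{enumerate}
\item $p\cat\vec\nu\le p$ for every $\vec\nu\in\prod_{\ell^p\le i<n}A^p_i$, and every extension of $p$ of length at least $n$ extends one of these conditions.
\item If $r\le p$ has length $n$, then $r\le_nr\down p\le p$.
\item If $q\le_np$, then $P_n(q)=P_n(p)$, and $q[x]\le_np[x]$ for every $x\in P_n(p)$.
\item If $r\le q\le p$, then $r\down q\le r\down p$.
\end{enumerate}
\end{lemma}
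\begin{proof}
The first three clauses are read off the definitions.
For the last one, $r\down q$ is an extension of $p$ that has the same length, the same $\vec g$ and the same stems on $d^p$ as $r$.
So it has the same position over $p$ as $r$, and Clause~(2) applies.
\end{proof}

\subsection{Limits}
A decreasing sequence of conditions need not have a lower bound, because the supremum of the heights may violate Definition~\ref{promise}(3).
We now isolate a situation in which this does not happen.

\begin{defn}\label{limitdef}
Let $\ell\le n<\omega$, and let $\langle p_\alpha\mid\alpha<\delta\rangle$ be a sequence of conditions of length $\ell$, with $\delta$ a nonzero limit ordinal.
Suppose that one of the following holds:
\begin{itemize}
\item[(i)] the sequence is $\le_n$-decreasing and $|\delta|\le\kappa_{n-1}$;
\item[(ii)] the sequence is $\le^*$-decreasing, $\delta=\omega$ and $n=\ell$.
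\end{itemize}
Its \emph{limit} is the tuple $p$ given by:
\begin{itemize}
\item $\ell^p:=\ell$, $\gamma^p:=\sup_\alpha\gamma^{p_\alpha}$, $d^p:=\bigcup_\alpha d^{p_\alpha}$, and $g^p_i:=\bigcup_\alpha g^{p_\alpha}_i$ for $i<\ell$;
\item $c^p_\xi(\sigma)$ is the closure in $\gamma^p+1$ of $\bigcup\{c^{p_\alpha}_\xi(\sigma)\mid\alpha<\delta,\ \xi\in d^{p_\alpha}\}$ (the stem at $\xi$ does not depend on $\alpha$);
\item $F^p_i:=F^{p_0}_i$ for $i\in[\ell,n)$;
\item for $i\ge n$, $F^p_i(\nu):=\bigcup_\alpha F^{p_\alpha}_i(\nu\res a^{p_\alpha}_i)$, defined for those $\nu:\bigcup_\alpha a^{p_\alpha}_i\rightarrow\kappa_i$ such that $\nu\res a^{p_\alpha}_i\in A^{p_\alpha}_i$ for all $\alpha<\delta$.
\end{itemize}
\end{defn}

\begin{lemma}\label{limit}
In the situation of Definition~\ref{limitdef}, suppose that the following holds for every $k\ge\ell$ with $\kappa_k<\cf(\delta)$:
\begin{itemize}
\item[$(\star_k)$] There are $\alpha^*<\delta$ and $\nu\in A^{p_0}_k$ such that $c^{p_\alpha}_\xi(\sigma)=c^{p_{\alpha^*}}_\xi(\sigma)$
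for all $\alpha\in[\alpha^*,\delta)$, $\xi\in a^{p_0}_k$ and $\sigma\in\dom(c^{p_0}_\xi)$ with $|\sigma|>k$ and $\sigma(k)\neq\nu(\xi)$.
\end{itemize}
Then the limit $p$ is a condition, and $p\le^*p_\alpha$ for all $\alpha<\delta$. In Case~(i), moreover, $p\le_np_\alpha$.
\end{lemma}
\begin{proof}
For $i\in[\ell,n)$, we have $a^p_i=a^{p_0}_i$.
For $i\ge n$, we have $|\delta|\le\kappa_{i-1}$. Hence $|a^p_i|<\kappa_i$, the values of $F^p_i$ lie in $\mathbb C_i$, and $\dom(F^p_i)\in U_i(a^p_i)$ by Lemma~\ref{measures}.
Also $g^p_i\in\mathbb C_i$ for $i<\ell$, since $\mathbb C_i$ is countably closed.
As the values of a promise are closed sets,
\begin{equation}\label{endext}
c^p_\xi(\sigma)\cap(\gamma^{p_\alpha}+1)=c^{p_\alpha}_\xi(\sigma)\quad\text{whenever }\xi\in d^{p_\alpha}.
\end{equation}
So all that needs checking is Definition~\ref{promise}(3).

Towards a contradiction, suppose that $\beta\in c^p_\xi(\sigma)\cap c^p_\xi(\tau)$, $\sigma(k)\neq\tau(k)$ and $\cf(\beta)>\kappa_k$.
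By \eqref{endext}, $\beta>\gamma^{p_\alpha}$ for all $\alpha<\delta$.
Thus $\beta=\gamma^p$ and $\kappa_k<\cf(\beta)=\cf(\delta)\le\kappa_{n-1}$.
Since $\sigma$ and $\tau$ both extend $s^p_\xi$, it follows that $\ell\le|s^p_\xi|\le k<n$, so that $\xi\in a^p_k=a^{p_0}_k$.
Let $\alpha^*$ and $\nu$ witness $(\star_k)$. Without loss of generality, $\sigma(k)\neq\nu(\xi)$.
Then $c^p_\xi(\sigma)=c^{p_{\alpha^*}}_\xi(\sigma)\s\gamma^{p_{\alpha^*}}+1$, contradicting $\beta\in c^p_\xi(\sigma)$.
\end{proof}

If $n=\ell$, then there is no $k$ to consider. Thus:

\begin{cor}\label{closure}
Among the conditions of length $\ell$, every $\le_\ell$-decreasing sequence of length less than $\kappa_{\ell-1}^+$ has a $\le_\ell$-lower bound,
and every $\le^*$-decreasing $\omega$-sequence has a $\le^*$-lower bound.\qed
\end{cor}

\section{The Prikry property}\label{sec4}

\subsection{Amalgamation}
We first show that whatever can be done below one position may be absorbed into the original condition, without touching the nodes that disagree with this position.

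\begin{lemma}\label{amalgam}
Suppose that $p\in\mathbb P$, $n\ge\ell^p$, $x\in P_n(p)$ and $r\le_np[x]$.
Then there is $q\le_np$ such that $q[x]=r$, and $c^q_\xi(\sigma)=c^p_\xi(\sigma)$ for all $\xi\in d^p$ and $\sigma\in\dom(c^p_\xi)\setminus\dom(c^r_\xi)$.
\end{lemma}
\begin{proof}
Define $q$ as follows:
\begin{itemize}
\item $\ell^q:=\ell^p$, $\vec g^{\,q}:=\vec g^{\,p}$, $\gamma^q:=\gamma^r$ and $d^q:=d^r$;
\item $F^q_i:=F^p_i$ for $i\in[\ell^p,n)$, and $F^q_i:=F^r_i$ for $i\ge n$;
\item for $\xi\in d^r\setminus d^p$, $c^q_\xi:=c^r_\xi$;
\item for $\xi\in d^p$, $\dom(c^q_\xi):=\dom(c^p_\xi)$ and
$$c^q_\xi(\sigma):=\begin{cases}c^r_\xi(\sigma),&\text{if }\sigma\supseteq s^r_\xi;\\ c^p_\xi(\sigma),&\text{otherwise}.\end{cases}$$
\end{itemize}
The stems at $d^r\setminus d^p$ have length at least $n$. So $a^q_i=a^p_i$ for $i\in[\ell^p,n)$, and $a^q_i=a^r_i$ for $i\ge n$.

Let $\xi\in d^p$. We check that $c^q_\xi$ is a promise.
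Its values are closed, and $c^q_\xi(\sigma)\cap(\gamma^p+1)=c^p_\xi(\sigma)$ for all $\sigma$.
For Clauses (2) and (3) of Definition~\ref{promise}, consider two nodes $\sigma,\tau$.
\begin{itemize}
\item[$\br$] If both extend $s^r_\xi$, then the two clauses are inherited from $c^r_\xi$.
\item[$\br$] Otherwise, $c^q_\xi(\sigma)\cap c^q_\xi(\tau)=c^p_\xi(\sigma)\cap c^p_\xi(\tau)$, so Clause~(3) is inherited from $c^p_\xi$.
If in addition $\sigma\s\tau$, then $\sigma$ does not extend $s^r_\xi$, and hence $c^q_\xi(\sigma)=c^p_\xi(\sigma)\s c^p_\xi(\tau)\s c^q_\xi(\tau)$.
\end{itemize}
So $q$ is a condition. By construction, $q\le_np$ and $q[x]=r$.
\end{proof}

Next, we apply the amalgamation to all positions in turn. The order in which this is done is crucial.

\begin{lemma}\label{lexlemma}
Suppose that $p\in\mathbb P$, $n\ge\ell^p$, and $O\s\mathbb P$ is open.
Then there is $q\le_np$ such that $r\down q\in O$ for every $r\le q$ of length $n$ that lies in $O$.
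\end{lemma}
\begin{proof}
Write $\ell:=\ell^p$. Fix well-orderings of $A^p_\ell,\ldots,A^p_{n-1}$ and of $\prod_{i<n}\mathbb C_i$.
Order $P_n(p)$ lexicographically, comparing $\nu_\ell$ first, then $\nu_{\ell+1}$, and so on, and comparing $\vec g$ last.
Let $\langle x_\alpha\mid\alpha<\epsilon\rangle$ be the increasing enumeration, and write $x_\alpha=(\vec\nu^{\,\alpha},\vec g^{\,\alpha})$.
Recall that $|\epsilon|\le\kappa_{n-1}$.

We build a $\le_n$-decreasing sequence $\langle p_\alpha\mid\alpha\le\epsilon\rangle$, starting with $p_0:=p$.
\begin{itemize}
\item[$\br$] Suppose that $p_\alpha$ is given. If some $r\le_np_\alpha[x_\alpha]$ lies in $O$, then pick one, and obtain $p_{\alpha+1}$ by applying Lemma~\ref{amalgam} to $p_\alpha$, $x_\alpha$ and $r$.
If there is no such $r$, let $p_{\alpha+1}:=p_\alpha$.
\item[$\br$] For a nonzero limit $\delta\le\epsilon$, let $p_\delta$ be the limit of $\langle p_\alpha\mid\alpha<\delta\rangle$.
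By Lemma~\ref{limit} and the next claim, this is a condition.
\end{itemize}

\begin{claim}
If $k\ge\ell$ and $\kappa_k<\cf(\delta)$, then $\langle p_\alpha\mid\alpha<\delta\rangle$ satisfies $(\star_k)$.
\end{claim}
\begin{proof}
As $\cf(\delta)\le\kappa_{n-1}$, we have $k<n$.
The map $\alpha\mapsto\langle\nu^\alpha_i\mid\ell\le i\le k\rangle$ takes at most $\kappa_k$ values, so one of them is taken cofinally often below $\delta$.
This map is also weakly increasing in the lexicographic order, so it is constant on some interval $[\alpha^*,\delta)$.
Put $\nu:=\nu^{\alpha^*}_k$.

Let $\xi\in a^p_k$ and $\sigma\in\dom(c^p_\xi)$ be such that $|\sigma|>k$ and $\sigma(k)\neq\nu(\xi)$.
For $\alpha\in[\alpha^*,\delta)$ and any $r\le_np_\alpha[x_\alpha]$, we have $s^r_\xi(k)=\nu(\xi)$, so that $\sigma\notin\dom(c^r_\xi)$.
Therefore $c^{p_{\alpha+1}}_\xi(\sigma)=c^{p_\alpha}_\xi(\sigma)$.
At a limit stage, nothing is added to a closed set that has stopped growing.
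So, by induction, $c^{p_\alpha}_\xi(\sigma)=c^{p_{\alpha^*}}_\xi(\sigma)$ for all $\alpha\in[\alpha^*,\delta)$.
\end{proof}

Put $q:=p_\epsilon$. Suppose that $r\le q$ has length $n$ and lies in $O$, and let $x_\alpha$ be its position over $q$.
By Lemma~\ref{residue}, $r\le_nq[x_\alpha]\le_np_\alpha[x_\alpha]$.
So at stage $\alpha$ we have arranged that $p_{\alpha+1}[x_\alpha]\in O$.
Finally, $r\down q=q[x_\alpha]\le p_{\alpha+1}[x_\alpha]$, and $O$ is open.
\end{proof}

\begin{cor}\label{capture}
Suppose that $p$ has length $\ell$, and $\mathcal O$ is a family of at most $\kappa_{\ell-1}$ open subsets of $\mathbb P$.
Then there is $q\le_\ell p$ such that, for all $O\in\mathcal O$ and $r\le q$, if $r\in O$, then $r\down q\in O$.
\end{cor}
\begin{proof}
Apply Lemma~\ref{lexlemma} successively to all pairs $(n,O)$ with $n\ge\ell$ and $O\in\mathcal O$, using Corollary~\ref{closure} at limit stages.
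By Lemma~\ref{residue}(4), what is achieved at one stage persists at the later ones.
\end{proof}

\subsection{Shortening a condition}
The next step involves only the measures and the collapses, and follows the usual pattern.

\begin{lemma}\label{prikry}
Suppose that $p$ has length $\ell$, and $O\s\mathbb P$ is open.
Then there is $q\le_\ell p$ such that for every $r\le q$ in $O$, all extensions of $q[\vec g^{\,r}\res\ell]$ of length at least $\ell^r$ lie in $O$.
\end{lemma}
\begin{proof}
For $m<\omega$, let $O_m$ be the set of all conditions whose extensions of length at least $m$ all lie in $O$.
Then $O_m$ is an open superset of $O$. By Lemma~\ref{residue}(1):
\begin{equation}\label{stepdown}
\text{if }\ell^u<m\text{ and }u\cat\langle\nu\rangle\in O_m\text{ for all }\nu\in A^u_{\ell^u},\text{ then }u\in O_m.
\end{equation}
Let $p'\le_\ell p$ be given by Corollary~\ref{capture} for the family $\{O_m\mid m<\omega\}$.

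Fix $n\ge\ell$. For $y\in P_n(p')$, $\nu\in A^{p'}_n$ and $g\in\mathbb C_n$, let $y\cat(\nu,g)\in P_{n+1}(p')$ be the result of appending $\nu$ and $g$ to the two components of $y$. Put
$$E_n(\nu,g):=\{(y,m)\in P_n(p')\times\omega\mid p'[y\cat(\nu,g)]\in O_m\}.$$
This set can only grow when $g$ is extended, and there are at most $\kappa_{n-1}$ pairs $(y,m)$.
By the closure of $\mathbb C_n$, for each $\nu\in A^{p'}_n$ we may thus find $F_n(\nu)\supseteq F^{p'}_n(\nu)$ in $\mathbb C_n$ such that $E_n(\nu,g)=E_n(\nu,F_n(\nu))$ for all $g\supseteq F_n(\nu)$.
As $2^{\kappa_{n-1}}<\kappa_n$, there is a subset $A_n$ of $A^{p'}_n$, lying in $U_n(a^{p'}_n)$, on which $\nu\mapsto E_n(\nu,F_n(\nu))$ has a constant value $E_n$.

Obtain $q$ from $p'$ by replacing each $F^{p'}_n$ with $F_n\res A_n$. Then $q\le_\ell p'$.
Let $r\le q$ be in $O$, and put $m:=\ell^r$.
For $n\in[\ell,m]$, let $x_n\in P_n(q)$ be the position of $r$ over $q$, truncated to length $n$.
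Note that $q[x_n]\le q$ and $q[x_n]\down p'=p'[x_n]$.
So, by the choice of $p'$,
$$q[x_n]\in O_m\iff p'[x_n]\in O_m.$$
We prove by downward induction on $n$ that $q[x_n]\in O_m$. The case $n=\ell$ is the desired conclusion.
\begin{itemize}
\item[$\br$] For $n=m$: as $r\in O_m$, we have $p'[x_m]=r\down p'\in O_m$.
\item[$\br$] Suppose that $\ell\le n<m$ and $p'[x_{n+1}]\in O_m$. Write $x_{n+1}=x_n\cat(\nu,g)$.
Since $r\le q$, we have $\nu\in A_n$ and $g\supseteq F_n(\nu)$, and hence $(x_n,m)\in E_n(\nu,g)=E_n$.
So for every $\nu'\in A_n$, the condition $p'[x_n\cat(\nu',F_n(\nu'))]$ is in $O_m$, and so is its extension $q[x_n]\cat\langle\nu'\rangle$.
By \eqref{stepdown}, $q[x_n]\in O_m$.\qedhere
\end{itemize}
\end{proof}

For $q$ and $r$ as in the lemma, $q[\vec g^{\,r}\res\ell]\le^*p$. Consequently:

\begin{cor}\label{strongprikry}
For every $p\in\mathbb P$ and every dense open $O\s\mathbb P$, there are $q\le^*p$ and $m<\omega$ such that all extensions of $q$ of length at least $m$ lie in $O$.\qed
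\end{cor}

\subsection{Bounded sets and the successor}
From now on, $G$ denotes a $\mathbb P$-generic filter over $V$, and $\mu^+$ is computed in $V$.
For $\ell<\omega$, let $H_\ell$ be the filter on $\prod_{i<\ell}\mathbb C_i$ generated by $\{\vec g^{\,r}\res\ell\mid r\in G,\ \ell^r\ge\ell\}$.
As the component $\vec g$ of a condition may be extended freely, $H_\ell$ is generic over $V$.

\begin{lemma}\label{bounded}
Every bounded subset of $\mu$ in $V[G]$ belongs to $V[H_\ell]$ for some $\ell<\omega$.
\end{lemma}
\begin{proof}
Suppose that $\theta<\mu$ and $p\forces\dot X\s\theta$. By extending $p$, we may assume that $\theta\le\kappa_{\ell-1}$, where $\ell:=\ell^p$.
Apply Lemma~\ref{prikry} successively to the open sets $\{r\mid r\forces\alpha\in\dot X\}$ for $\alpha<\theta$, using Corollary~\ref{closure} at limit stages.
By Lemma~\ref{residue}(3), this yields $q\le_\ell p$ such that whenever $r\le q$ forces $\alpha\in\dot X$, so does $q[\vec g^{\,r}\res\ell]$.
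If $q\in G$, then $q[\vec g]\in G$ for every $\vec g\in H_\ell$, and therefore
\[\dot X_G=\{\alpha<\theta\mid\exists\vec g\in H_\ell\ (q[\vec g]\forces\alpha\in\dot X)\}\in V[H_\ell].\qedhere\]
\end{proof}

\begin{lemma}\label{successor}
$\mu^+$ remains a regular cardinal in $V[G]$.
\end{lemma}
\begin{proof}
Since $\mu$ is singular, it suffices to show that if $\theta<\mu$ and $p\forces\dot f:\theta\rightarrow\mu^+$, then some $q\le p$ forces $\dot f$ to be bounded.
We may again assume that $\theta\le\kappa_{\ell^p-1}$.
By Corollary~\ref{capture}, there is $q\le p$ such that whenever $\alpha<\theta$ and $r\le q$ decides $\dot f(\alpha)$, so does $r\down q$.
There are at most $\mu$ positions over $q$, so $q$ forces the range of $\dot f$ into a ground model set of size at most $\mu$.
\end{proof}

\section{Chain condition}\label{sec5}

The next lemma is the reason for requiring, in Scenario~(A), that all the embeddings have the same target.

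\begin{lemma}\label{cc}
In Scenario~(A), $\mathbb P$ has the $\lambda$-cc. In Scenario~(B), it has the $\mu^{++}$-cc.
\end{lemma}
\begin{proof}
Let $\chi:=\lambda$ in Scenario~(A), and $\chi:=\mu^{++}$ in Scenario~(B). In both, $\theta^\mu<\chi$ for every $\theta<\chi$.
For $p\in\mathbb P$ and $n\ge\ell^p$, $[F^p_n]_n$ belongs to $j_n(\mathbb C_n)$, which is $\col(\kappa_{n-1}^+,{<}\lambda)$ in Scenario~(A), and $\{\emptyset\}$ in Scenario~(B).
So the following is a subset of $\lambda$ of size at most $\mu$:
$$b^p:=d^p\cup\{\eta\mid\exists n\ge\ell^p\,\exists i\ (\eta,i)\in\dom([F^p_n]_n)\}.$$
Given $\chi$ many conditions, we may assume that their sets $b^p$ form a $\Delta$-system with some root $b$.
By $\gch$, there are only $\mu^+$ promises. Hence there are fewer than $\chi$ possibilities for the following data:
\begin{itemize}
\item[$\br$] $\ell^p$, $\gamma^p$ and $\vec g^{\,p}$;
\item[$\br$] $\langle c^p_\xi\mid\xi\in d^p\cap b\rangle$;
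\item[$\br$] $\langle[F^p_n]_n\res(b\times\kappa_{n-1}^+)\mid n\ge\ell^p\rangle$.
\end{itemize}
Pick two of the conditions, $p$ and $q$, with the same data.
Then $p$ and $q$ have the same promises on $d^p\cap d^q$, and $[F^p_n]_n\cup[F^q_n]_n\in j_n(\mathbb C_n)$ for every $n\ge\ell^p$.

Let $r$ have the same $\ell$, $\gamma$ and $\vec g$ as $p$ and $q$, and all the promises of both, so that $a^r_n=a^p_n\cup a^q_n$. Put
$$F^r_n(\nu):=F^p_n(\nu\res a^p_n)\cup F^q_n(\nu\res a^q_n)$$
for those $\nu:a^r_n\rightarrow\kappa_n$ for which the right-hand side is defined and lies in $\mathbb C_n$.
By Lemma~\ref{measures}(2), the set of these $\nu$'s is in $U_n(a^r_n)$. So $r$ is a common extension of $p$ and $q$.
\end{proof}

\begin{notation}
For $\xi<\lambda$, let $t_\xi:=\bigcup\{s^p_\xi\mid p\in G,\ \xi\in d^p\}$.
By Lemmas \ref{density} and \ref{residue}(1), $t_\xi\in\prod_{n<\omega}\kappa_n$.
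\end{notation}

\begin{thm}\label{cardinals}
In $V[G]$, every $\kappa_n$ is regular, $\mu^+$ and $\lambda$ are cardinals, and $2^\mu=2^{\mu^+}=\lambda$. Furthermore:
\begin{enumerate}
\item In Scenario~(A), $\mu=\aleph_\omega$, $\lambda=\aleph_{\omega+2}$, and $\gch$ holds below $\mu$;
\item In Scenario~(B), all cofinalities are preserved, and no bounded subsets of $\mu$ are added.
\end{enumerate}
\end{thm}
\begin{proof}
Clause~(2), as well as the preservation of $\mu^+$ and $\lambda$ in both scenarios, follows from Lemmas \ref{bounded}, \ref{successor} and \ref{cc}.

Let $\xi<\eta<\lambda$. By Lemma~\ref{measures}(3), for densely many $p$ we have $\xi,\eta\in d^p$, and $\nu(\xi)<\nu(\eta)$ whenever $\xi,\eta\in a^p_n$ and $\nu\in A^p_n$.
So $t_\xi(n)<t_\eta(n)$ for all large enough $n$. In particular, $2^\mu\ge\lambda$.
On the other hand, $|\mathbb P|=\lambda=\lambda^{<\lambda}$ and $\mathbb P$ has the $\lambda$-cc, so counting nice names gives $2^{\mu^+}\le\lambda$.

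For the rest of the proof, we are in Scenario~(A).
We use the standard analysis of a finite product of L\'evy collapses.
In $V[H_\ell]$, $\gch$ holds, and $\kappa_n=\aleph_{2n+2}$ for all $n<\ell$.
By Easton's lemma, $V[H_\ell]$ and $V[H_m]$ have the same subsets of $\kappa_{m-1}$ whenever $m\le\ell$.
By Lemma~\ref{bounded}, then, $V[G]$ and $V[H_m]$ have the same subsets of $\kappa_{m-1}$, for every $m<\omega$.
So in $V[G]$, $\kappa_n=\aleph_{2n+2}$ for all $n$, and $\gch$ holds below $\mu=\aleph_\omega$.

It remains to show that every $\eta<\lambda$ has size at most $\mu^+$ in $V[G]$.
For $n<\omega$, let $g_n:=\bigcup\{g^p_n\mid p\in G,\ \ell^p>n\}$.

\begin{claim}
For every $\xi<\eta$, there is $f:\omega\rightarrow\mu$ in $V$ such that $t_\xi(n)=g_n(t_\eta(n),f(n))$ for all large enough $n$.
\end{claim}
\begin{proof}
We argue by density. Let $p$ be a condition with $\xi,\eta\in d^p$.
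For every $n\ge\ell^p$ with $\xi,\eta\in a^p_n$, pick $f(n)<\kappa_{n-1}^+$ such that $(\eta,f(n))\notin\dom([F^p_n]_n)$.
For the finitely many other $n$'s, let $f(n):=0$.
By Lemma~\ref{measures}(3), for each $n$ of the first kind, the set of all $\nu\in A^p_n$ such that
$$F^p_n(\nu)\cup\{((\nu(\eta),f(n)),\nu(\xi))\}\in\mathbb C_n$$
belongs to $U_n(a^p_n)$.
Shrinking $A^p_n$ to this set and extending $F^p_n(\nu)$ as displayed, we get an extension of $p$ forcing that $f$ is as sought.
\end{proof}

As the $t_\xi$'s are pairwise eventually different, no $f$ serves two $\xi$'s.
There are only $\mu^+$ such functions in $V$, so $|\eta|\le\mu^+$.
\end{proof}

\section{Connecting the dots}\label{sec6}

\begin{defn}
For $\xi<\lambda$, let $D_\xi$ be the closure in $\mu^+$ of
$$X_\xi:=\bigcup\{c^p_\xi(s^p_\xi)\mid p\in G,\ \xi\in d^p\}.$$
\end{defn}

By Lemma~\ref{density}, $D_\xi$ is a club in $\mu^+$. We first confirm that it keeps its promises.
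The colorings of Notation~\ref{colors} are always computed in $V$.

\begin{lemma}\label{kept}
Suppose that $r\in G$, $\xi\in d^r$ and $k<\omega$, and put $c:=c^r_\xi$.
If $\beta\in D_\xi\cap(\gamma^r+1)$ has cofinality greater than $\kappa_k$ in $V[G]$, then $h^c_k(\beta)=t_\xi(k)$.
\end{lemma}
\begin{proof}
Given $p\in G$ with $\xi\in d^p$, pick $u\in G$ extending both $p$ and $r$.
Then $c^p_\xi(s^p_\xi)\s c^p_\xi(s^u_\xi)\s c^u_\xi(s^u_\xi)$, and $c^u_\xi(s^u_\xi)\cap(\gamma^r+1)=c(s^u_\xi)$.
This shows that
$$X_\xi\cap(\gamma^r+1)\s\bigcup\{c(t_\xi\res m)\mid|s^r_\xi|\le m<\omega\}.$$
So $\beta$ is in the closure of an increasing union of countably many closed sets.
As its cofinality is uncountable, $\beta\in c(t_\xi\res m)$ for some $m>k$.
The cofinality of $\beta$ is greater than $\kappa_k$ in $V$ as well, so $h^c_k(\beta)=t_\xi(k)$.
\end{proof}

Thus, a tail of $t_\xi$ can be decoded from any sequence of points of $D_\xi$ whose cofinalities grow fast enough.
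We now show that a single sequence can decode only a few of the $t_\xi$'s.

\begin{lemma}\label{main}
In $V[G]$, suppose that $\langle\beta_k\mid k<\omega\rangle$ is a sequence of ordinals below $\mu^+$ with $\cf(\beta_k)>\kappa_k$ for all $k$.
Then there is a set $B$ of size at most $\mu$ such that, for every $\xi\in\lambda\setminus B$, the set $\{k<\omega\mid\beta_k\in D_\xi\}$ is finite.
\end{lemma}
\begin{proof}
Work in $V$, and let $p$ force that $\langle\dot\beta_k\mid k<\omega\rangle$ is such a sequence. Write $\ell:=\ell^p$.
By Corollaries \ref{strongprikry} and \ref{closure}, we may find $q\le^*p$ and, for each $k<\omega$, an integer $n_k>\max\{k,\ell\}$ and a function $f_k:\prod_{\ell\le i<n_k}A^q_i\rightarrow\mu^+$ such that
$$q\cat\vec\nu\forces\dot\beta_k=f_k(\vec\nu)\quad\text{for all }\vec\nu\in\dom(f_k).$$
Fix $\gamma<\mu^+$ above the ranges of all the $f_k$'s, and put
$$B:=\{[e]_k\mid k\ge\ell,\ e:A^q_k\rightarrow\kappa_k\}.$$
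Then $|B|\le\sum_{k<\omega}2^{\kappa_k}=\mu$. We shall show that $q$ forces $B$ to be as sought.

To this end, let $\xi\in\lambda\setminus B$ and $r\le q$. By Lemma~\ref{density}, we may assume that $\xi\in d^r$ and $\gamma^r>\gamma$. Put $c:=c^r_\xi$.

\begin{claim}
For every $k\ge|s^r_\xi|$, there is a condition $r_k$, obtained from $r$ just by shrinking the sets $A^r_i$, that forces $\dot\beta_k\notin\dot D_\xi$.
\end{claim}
\begin{proof}
Note that $k\ge\ell^r\ge\ell$ and $\xi\in a^r_k$.
The function $h^c_k\circ f_k$ takes values in $\kappa_k$.
For $k<i<n_k$, the ultrafilter $U_i(a^q_i)$ is $\kappa_i$-complete, while $\kappa_k<\kappa_i$ and $|\prod_{\ell\le m<i}A^q_m|<\kappa_i$.
So, going down from $i=n_k-1$ to $i=k+1$, we may find subsets $Y_i$ of $A^q_i$, lying in $U_i(a^q_i)$, on which $h^c_k\circ f_k$ does not depend on the coordinates above $k$.
That is, there are functions $e_{\vec\rho}:A^q_k\rightarrow\kappa_k$, for $\vec\rho\in\prod_{\ell\le i<k}A^q_i$, such that
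\begin{equation}\label{decode}
h^c_k(f_k(\vec\nu))=e_{\vec\nu\res[\ell,k)}(\nu_k)
\end{equation}
whenever $\vec\nu\in\dom(f_k)$ and $\nu_i\in Y_i$ for all $i\in(k,n_k)$.

Since $\xi\notin B$, we have $[e_{\vec\rho}]_k\neq\xi$ for each $\vec\rho$, and there are fewer than $\kappa_k$ of these $\vec\rho$'s.
By Lemma~\ref{measures}, the following set is therefore in $U_k(a^r_k)$:
$$Z:=\{\nu\in A^r_k\mid\nu(\xi)\neq e_{\vec\rho}(\nu\res a^q_k)\text{ for all }\vec\rho\}.$$
Obtain $r_k$ from $r$ by shrinking $A^r_k$ to $Z$, and shrinking $A^r_i$ to $\{\nu\in A^r_i\mid\nu\res a^q_i\in Y_i\}$ for each $i\in(k,n_k)$.

Let $u\le r_k$ have length at least $n_k$.
Put $\nu_i:=\langle s^u_\zeta(i)\mid\zeta\in a^q_i\rangle$ for $i\in[\ell,n_k)$, and put $\nu:=\langle s^u_\zeta(k)\mid\zeta\in a^r_k\rangle$.
Then $u\le q\cat\vec\nu$, $\nu_i\in Y_i$ for all $i\in(k,n_k)$, $\nu\in Z$, and $\nu\res a^q_k=\nu_k$.
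So, by \eqref{decode}, $u$ forces that $\dot\beta_k<\gamma^r$ and that
$$h^c_k(\dot\beta_k)=e_{\vec\nu\res[\ell,k)}(\nu_k)\neq\nu(\xi)=\dot t_\xi(k).$$
By Lemma~\ref{kept}, $u\forces\dot\beta_k\notin\dot D_\xi$. The conditions $u$ of this form are dense below $r_k$.
\end{proof}

All of our ultrafilters are countably complete, so the $r_k$'s have a common extension.
It extends $r$, and it forces that $\dot\beta_k\notin\dot D_\xi$ for all $k\ge|s^r_\xi|$.
\end{proof}

\begin{thm}\label{witness}
In $V[G]$, $\langle D_\xi\mid\xi<\lambda\rangle$ witnesses $\AS(\mu,\lambda)$.
\end{thm}
\begin{proof}
Work in $V[G]$. Suppose that $I\s\lambda$ is nonempty and that $D:=\bigcap_{\xi\in I}D_\xi$ has size at least $\mu$.
For each $k<\omega$, let $\beta_k$ be the supremum of the first $\kappa_{k+1}$ elements of $D$.
As $D$ is closed in $\mu^+$, $\beta_k\in D$. As $\kappa_{k+1}$ is regular, $\cf(\beta_k)=\kappa_{k+1}>\kappa_k$.
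Let $B$ be given by Lemma~\ref{main}. Then $I\s B$, and hence $|I|\le\mu$.
\end{proof}

Theorem~A now follows from Lemma~\ref{scenarioA} together with Theorems \ref{cardinals} and \ref{witness}, applied in Scenario~(A).
Theorem~B follows from the same two theorems, applied in Scenario~(B).
We conclude with the negative answer to \cite[Problem~13]{Rinot}.

\begin{cor}\label{guessing}
In $V[G]$, for every family $\mathcal F\s[\mu^+]^\mu$ of size less than $\lambda$, there is a club in $\mu^+$ that contains no member of $\mathcal F$.

In particular, in the model of Theorem~A, for every $S\s\aleph_{\omega+1}$ and every sequence $\langle C_\delta\mid\delta\in S\rangle$ with $C_\delta\s\delta$ and $\otp(C_\delta)=\aleph_\omega$,
there is a club $D\s\aleph_{\omega+1}$ such that $C_\delta\nsubseteq D$ for all $\delta\in S$.
\end{cor}
\begin{proof}
By Theorem~\ref{witness}, each member of $\mathcal F$ is contained in $D_\xi$ for at most $\mu$ many $\xi$'s.
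As $|\mathcal F|\cdot\mu<\lambda$, some $D_\xi$ contains none of them.
\end{proof}

\end{document}
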